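\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\bf i}}
\newcommand{\jj}{{\bf j}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ff}{{\bf f}}
\newcommand{\yy}{{\bf y}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\St}{\operatorname{St}}

\begin{document}
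\title[Quantum exchangeable increments]{De Finetti type theorems for processes with quantum exchangeable increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a free analogue of Kallenberg's representation theorem for processes on $[0,1]$ with exchangeable increments.
A process of bounded selfadjoint operators has quantum exchangeable increments if and only if its operator-valued free cumulants are those of one uniform random point, multiplied by the higher variations of the process.
In the tracial case we show that every such process is distributed as the sum of a drift, an operator-valued free Brownian bridge and a series of compensated jumps, and we classify the possible distributions.
The classical rule that a jump occurs an integer number of times is replaced by an inequality between a trace and a Murray--von Neumann dimension.
As applications, we determine the ergodic, the increasing and the norm continuous processes.
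\end{abstract}
\maketitle

\section{Introduction}
A large part of the theory of distributional symmetries consists of representation theorems. The first one is due to de Finetti, who identified infinite exchangeable sequences as mixtures of i.i.d.\ sequences.
In continuous time one asks for exchangeability of the increments over intervals of equal length.
On the half-line, B\"uhlmann \cite{Bu} showed that this leads to mixtures of L\'evy processes.
On a bounded interval there are many more examples, among them L\'evy bridges and empirical processes.
Kallenberg \cite{Ka1} proved that a real process on $[0,1]$, continuous in probability and starting at $0$, has exchangeable increments if and only if it is distributed as
\begin{equation}\label{classical}
\alpha t+\sigma B^\circ_t+\sum_{j\geq1}\beta_j\bigl(1_{\{U_j\leq t\}}-t\bigr).
\end{equation}
Here the Brownian bridge $B^\circ$, the uniform variables $U_1,U_2,\dots$ and the random vector $(\alpha,\sigma,\beta_1,\beta_2,\dots)$ are independent, and $\sum_j\beta_j^2<\infty$. We refer to \cite{Ka2} for this theory.

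In free probability, permutations are replaced by Wang's quantum permutations \cite{Wa}.
K\"ostler and Speicher \cite{KS} proved that an infinite sequence is quantum exchangeable exactly when it is free and identically distributed over its tail algebra.
Several other classical theorems have since been given free counterparts.
Curran treated rotatable and spreadable sequences \cite{Cu1,Cu2}, Banica, Curran and Speicher \cite{BCS} and Liu \cite{Liu} treated further quantum groups, and Curran and Speicher \cite{CS} treated orthogonally and hyperoctahedrally invariant arrays.

As far as we know, no free counterpart of \eqref{classical} has been found. The results above do not apply, because a partition of $[0,1]$ gives only finitely many increments, and a finite quantum exchangeable sequence need not be free with amalgamation \cite{KS}.
The goal of this paper is to find this counterpart and to classify the resulting distributions.

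By a \emph{process} we mean a family $X=(X_t)_{t\in\mathbb{Q}\cap[0,1]}$ of selfadjoint elements of a $W^*$-probability space with $X_0=0$. No continuity is assumed.
We say that $X$ has \emph{quantum exchangeable increments} if, for every $n$, the variables
$$\Delta_{n,i}=X_{i/n}-X_{(i-1)/n},\qquad i=1,\dots,n,$$
are quantum exchangeable.
We write $X(f)=\int f\,dX$ for a step function $f$ with rational breakpoints, and $\kappa_k(f_1,\dots,f_k)$ for the scalar free cumulants of $L^\infty[0,1]$ with Lebesgue measure.
For an algebra $\B$, let $\B\langle x\rangle_0$ be the algebra of $\B$-polynomials in $x$ with no constant term.

\begin{theorem}\label{A}\normalfont
Let $(\M,\varphi)$ be a $W^*$-probability space generated by a process $X$. The following are equivalent.
\begin{itemize}
\item[1.] $X$ has quantum exchangeable increments.
\item[2.] There are a von Neumann subalgebra $\B\subseteq\M$, a $\varphi$-preserving conditional expectation $\E:\M\to\B$ and a $\B$-bimodule map $T:\B\langle x\rangle_0\to\B$ such that the $\B$-valued free cumulants of $X$ are
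\begin{equation}\label{directed}
\kappa_k^{\E}\bigl(X(f_1)b_1,\dots,X(f_{k-1})b_{k-1},X(f_k)\bigr)=\kappa_k(f_1,\dots,f_k)\,T(xb_1x\cdots b_{k-1}x).
\end{equation}
\end{itemize}
In this case one can take for $\B$ the algebra of elements invariant under all permutations of rational intervals, and for $T(z)$ the strong limit of $\sum_{i}z(\Delta_{n,i})$ along $n=m!$.
\end{theorem}

For tracial states we obtain a representation of the same shape as \eqref{classical}.

\begin{theorem}\label{B}\normalfont
A process in a tracial $W^*$-probability space has quantum exchangeable increments if and only if it has the distribution of a process
\begin{equation}\label{canonical}
\alpha t+(S_t-tS_1)+\sum_{j\geq1}\varepsilon_j\,a_j^*\bigl(1_{\{U\leq t\}}-t\bigr)a_j ,
\end{equation}
where:
\begin{itemize}
\item[1.] $\N$ is a semifinite von Neumann algebra with a trace, $p\in\N$ is a projection of trace one, $\B=p\N p$, and $\D\subseteq\N$ is a subalgebra on which the trace is semifinite.
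\item[2.] $U$ is the coordinate function of $[0,1]$ in $\widetilde\N=\N*_{\D}(\D\bar\otimes L^\infty[0,1])$.
\item[3.] $\alpha=\alpha^*\in\B$, $a_j\in\N p$, $\varepsilon_j=\pm1$, and for each $t$ the partial sums of the series are bounded and converge strongly.
\item[4.] $S$ is a $\B$-valued free Brownian motion which is free from $p\widetilde\N p$ over $\B$.
\end{itemize}
\end{theorem}

The coefficients in \eqref{canonical} are not unique. The invariants are the \emph{characteristics} $(\alpha,\eta,\beta)$ over $\B$ of Definition \ref{char}. Here $\alpha$ is the drift and $\eta:\B\to\B$ is the covariance of $S$. All the jumps are collected in one square integrable element $\beta$ of a semifinite algebra $(\A,\Tr)$ into which $\B$ maps. Apart from boundedness and the symmetry of $\eta$, the only constraint is
\begin{equation}\label{dimension}
\dim_{\B}\bigl(qL^2(\A)\bigr)\leq\Tr(q)\qquad\text{for every projection }q\in\A .
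\end{equation}

\begin{theorem}\label{C}\normalfont
The distributions of tracial processes with quantum exchangeable increments are in bijection with the isomorphism classes of minimal characteristics.
\end{theorem}

When $\B=\C$, the inequality \eqref{dimension} says that the jump measure is $\sum_j m_j\delta_{\beta_j}$ with real multiplicities $m_j\geq1$. In \eqref{classical} the multiplicities are integers. The same threshold $1$ appears in the free convolution powers of Nica and Speicher \cite{NS1}.
Operator-valued convolution powers were constructed by Anshelevich, Belinschi, F\'evrier and Nica \cite{ABFN} for maps $\theta$ such that $\theta-\mathrm{id}$ is completely positive, and Shlyakhtenko \cite{Sh2} realized them in the form $v^*Xv$. Proposition \ref{positivity}(3) and the construction in Proposition \ref{existence} are analogues of that condition and that realization.
Two further ideas come from the theory of free L\'evy processes. The sums $\St_\pi$ of Section 3 were studied for such processes by Anshelevich \cite{An}, who showed that they vanish for crossing $\pi$; here we deduce the vanishing from the symmetry alone. The GNS construction by which we separate the semicircular part from the jumps is the usual one for L\'evy processes, see \cite{GSS}.

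All our variables are bounded operators, as in \cite{KS}. We do not treat unbounded processes, and Theorems \ref{B} and \ref{C} are proved only for traces.

The paper has four more sections.
Section 2 fixes notation and states the known results that we use.
Section 3 studies the variations of a process with quantum exchangeable increments.
Section 4 extracts the characteristics from the variations and constructs a process with given characteristics.
Section 5 contains the proofs of the three theorems and the applications.

\section{Preliminaries and examples}

\subsection{Noncommutative probability}
All von Neumann algebras have separable predual, and subalgebras contain the unit.
A $W^*$-probability space $(\M,\varphi)$ is a von Neumann algebra with a faithful normal state. If the state is a trace we call it $\tau$.
The distribution of a selfadjoint family is the collection of its mixed moments. It determines the $W^*$-probability space generated by the family.

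We write $y_n\Rightarrow y$ if $(y_n)$ is bounded and converges $*$-strongly to $y$. For bounded sequences this means $\|y_n-y\|_2+\|y_n^*-y^*\|_2\to0$, where $\|y\|_2=\varphi(y^*y)^{1/2}$. This convergence is preserved by products. Inner products are linear in the second variable.

Let $\F$ be the algebra of complex step functions on $(0,1]$ with rational breakpoints. Put $\lambda(f)=\int_0^1f$ and $f^\circ=f-\lambda(f)$. Let $e_{n,i}$ be the indicator of $((i-1)/n,i/n]$, so that $\Delta_{n,i}=X(e_{n,i})$.

For a von Neumann algebra $\B$, let $\B\langle x\rangle$ be the $*$-algebra freely generated by $\B$ and a selfadjoint letter $x$. Let $\I_k$ be the span of the monomials of degree at least $k$ in $x$, and put $\I=\I_1=\B\langle x\rangle_0$. The result of substituting $a$ for $x$ in $z$ is denoted by $z(a)$.

We use the following standard facts.

\smallskip
\noindent{\bf Hilbert algebras} \cite[Part I, Chapters 5 and 6]{Di}. Let $\mathfrak A$ be a $*$-algebra with an inner product. Suppose that the involution is isometric, that $\langle ab,c\rangle=\langle b,a^*c\rangle$, that left multiplications $L_a$ are bounded, and that products span a dense subspace. Then the von Neumann algebra $\A$ generated by the $L_a$ has a faithful normal semifinite trace with $\Tr(L_a^*L_b)=\langle a,b\rangle$, and $a\mapsto L_a$ identifies the completion of $\mathfrak A$ with $L^2(\A)$. Also, a normal trace majorized by a faithful normal semifinite trace $\Tr$ equals $\Tr(c\,\cdot)$ for a central $c$ with $0\leq c\leq1$.

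\smallskip
\noindent{\bf Modules} \cite[Chapter 8]{AP}. Let $(\B,\tau)$ be tracial and let $\K$ be a Hilbert right $\B$-module. A vector $\xi\in\K$ is \emph{bounded} if $b\mapsto\xi b$ extends to a bounded operator $\ell(\xi):L^2(\B)\to\K$. In this case $\ell(\xi)^*\ell(\zeta)\in\B$ for all bounded $\zeta$. There is a sequence of bounded vectors with $\sum_i\ell(\xi_i)\ell(\xi_i)^*=1$, called a basis. The formula $\Tr_\K(a)=\sum_i\langle\xi_i,a\xi_i\rangle$ defines a faithful normal semifinite trace on the commutant of the right action, independent of the basis, and $\dim_\B(q\K)=\Tr_\K(q)$.

\smallskip
\noindent{\bf Free products} \cite{Ue}. Let $\N$ have a faithful normal semifinite trace $\Tr_\N$ which is semifinite on $\D\subseteq\N$, and let $E_\D$ be the trace-preserving expectation. Then $\widetilde\N=\N*_\D(\D\bar\otimes L^\infty[0,1])$ has a faithful normal expectation $E_\N$ onto $\N$, the two factors are free with respect to $E_\D E_\N$, and $\Tr_\N\circ E_\N$ is a trace. Similarly, a free product of tracial $W^*$-probability spaces over a common subalgebra is tracial.

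\smallskip
\noindent{\bf Free Brownian motion} \cite{Sh1}. Let $\eta:\B\to\B$ be normal and completely positive, with $\tau(b\eta(b'))=\tau(\eta(b)b')$. Then some tracial $W^*$-probability space containing $\B$ contains a process $S$ whose only nonzero $\B$-valued cumulants are $\kappa_2^\E(S(f)b,S(g))=\lambda(fg)\eta(b)$. We call $S$ the $\B$-valued free Brownian motion with covariance $\eta$.

\subsection{Partitions and cumulants}
Let $P(k)$ and $NC(k)$ be the sets of all and of noncrossing partitions of $[k]=\{1,\dots,k\}$, ordered by refinement, with largest element $1_k$. The number of blocks of $\pi$ is $|\pi|$. For $\ii\in[n]^k$, the partition $\ker\ii$ joins the positions at which $\ii$ has equal entries. Put $\delta_\pi(\ii)=1$ if $\pi\leq\ker\ii$ and $\delta_\pi(\ii)=0$ otherwise. For $n\geq k$, the functions $\delta_\pi$ with $\pi\in P(k)$ are linearly independent.

For $\ff=(f_1,\dots,f_k)\in\F^k$ and $\pi\in P(k)$, put $\lambda_\pi(\ff)=\prod_{V\in\pi}\lambda(\prod_{j\in V}f_j)$. Thus
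\begin{equation}\label{lambda}
\lambda_\pi(e_{n,i_1},\dots,e_{n,i_k})=n^{-|\pi|}\delta_\pi(\ii).
\end{equation}
Let $\kappa_\pi(\ff)$ be the product of the scalar cumulants over the blocks of $\pi\in NC(k)$. For $\sigma\in NC(k)$ we have $\lambda_\sigma=\sum_{\pi\in NC(k),\,\pi\leq\sigma}\kappa_\pi$. Moreover $|\kappa_k(\ff)|\leq16^k\prod_j\|f_j\|_\infty$, and for $k\geq2$ the cumulant $\kappa_k(\ff)$ is unchanged when constants are added to the $f_j$. See \cite{NS2}.

For operator-valued cumulants we refer to \cite{Sp}. They are determined by the formula $\E[a_1\cdots a_k]=\sum_{\pi\in NC(k)}\kappa_\pi^\E(a_1,\dots,a_k)$, and mixed cumulants of free variables vanish. By a theorem of Nica, Shlyakhtenko and Speicher \cite[Theorem 3.6]{NSS}, in the free product $\widetilde\N$ we have
\begin{equation}\label{NSS}
\kappa_k^{E_\N}(g_1n_1,\dots,g_{k-1}n_{k-1},g_k)=\kappa_k^{E_\D E_\N}\bigl(g_1E_\D(n_1),\dots,g_{k-1}E_\D(n_{k-1}),g_k\bigr)
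\end{equation}
for $g_j\in\D\bar\otimes L^\infty[0,1]$ and $n_j\in\N$.

Let $T:\I\to\B$ be a bimodule map, $\pi\in NC(k)$ and $\bb=(b_1,\dots,b_{k-1})$. We define $T_\pi(\bb)$ by the usual nesting. In the word $xb_1x\cdots b_{k-1}x$, choose a block of $\pi$ which is an interval, replace the corresponding subword by its image under $T$, and repeat. For instance, $\pi=\{\{1,3\},\{2\}\}$ gives $T(xb_1T(x)b_2x)$. We define $V_\sigma(\bb)$ for $\sigma\in NC(k)$ by the triangular system
\begin{equation}\label{V}
T_\pi(\bb)=\sum_{\sigma\in NC(k),\ \sigma\geq\pi}V_\sigma(\bb),\qquad\pi\in NC(k).
\end{equation}

\begin{definition}\normalfont
Let $X$ be a process in $(\M,\varphi)$ and let $\E:\M\to\B$ be a $\varphi$-preserving conditional expectation. We say that $X$ is \emph{directed by} the bimodule map $T:\I\to\B$ if \eqref{directed} holds for all $k\geq1$, $f_j\in\F$ and $b_j\in\B$.
\end{definition}

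By induction on $k$ in the moment-cumulant formula, $X$ is directed by $T$ if and only if
\begin{equation}\label{moments}
\E[X(f_1)b_1\cdots b_{k-1}X(f_k)]=\sum_{\pi\in NC(k)}\kappa_\pi(\ff)T_\pi(\bb)=\sum_{\sigma\in NC(k)}\lambda_\sigma(\ff)V_\sigma(\bb).
\end{equation}
The second equality is an identity, obtained by inserting \eqref{V}.

\subsection{Quantum symmetries}
An $n\times n$ matrix $u$ over a unital $C^*$-algebra is \emph{orthogonal} if its entries are selfadjoint and $uu^t=u^tu=1$. An orthogonal matrix is \emph{magic} if its entries are projections, \emph{bistochastic} if its rows and columns sum to $1$, and \emph{cubic} if distinct entries of a row or of a column have product $0$. A function $h:[n]^k\to\C$ is \emph{$u$-invariant} if
$$\sum_{\jj\in[n]^k}h(\jj)\,u_{j_1,i_1}\cdots u_{j_k,i_k}=h(\ii)1\qquad\text{for all }\ii\in[n]^k.$$
A tuple $(x_1,\dots,x_n)$ is $u$-invariant if all its moment functions $\ii\mapsto\varphi(x_{i_1}\cdots x_{i_k})$ are. It is \emph{quantum exchangeable} if it is $u$-invariant for every magic $u$. Permutation matrices are magic, so this implies exchangeability.

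\begin{proposition}[\cite{BS}]\label{span}\normalfont
For $\pi\in NC(k)$, the function $\delta_\pi$ is invariant under every magic matrix. If all blocks of $\pi$ have at most two elements, it is invariant under every bistochastic matrix. For $n\geq4$, a function on $[n]^k$ which is invariant under every magic matrix is a linear combination of the $\delta_\pi$ with $\pi\in NC(k)$.
\end{proposition}

\begin{example}\normalfont
Free L\'evy processes of bounded operators have quantum exchangeable increments, by \cite{KS}. So does the classical process $X_t=1_{\{U\leq t\}}$ with $U$ uniform, by \eqref{lambda}; it is directed by $T(x^k)=1$ over $\B=\C$.
\end{example}

\section{Distributional symmetries of increments}
We begin with the easy direction of Theorem \ref{A}.

\begin{proposition}\label{easy}\normalfont
A process directed by $T$ has quantum exchangeable increments. If the state is a trace, then $\sum_iz(\Delta_{n,i})\to T(z)$ in $L^2$ for every $z\in\I$.
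\end{proposition}
\begin{proof}
By \eqref{lambda} and \eqref{moments},
\begin{equation}\label{incmoments}
\E[\Delta_{n,i_1}b_1\cdots b_{k-1}\Delta_{n,i_k}]=\sum_{\sigma\in NC(k)}n^{-|\sigma|}\delta_\sigma(\ii)V_\sigma(\bb).
\end{equation}
The first claim follows from Proposition \ref{span}.

For the second, we may take $z=xb_1\cdots b_{k-1}x$. Put $Z_n=\sum_iz(\Delta_{n,i})$. By \eqref{incmoments}, $\E[Z_n]\to V_{1_k}(\bb)=T(z)$ in norm. Applying this to $z^*$ gives $T(z^*)=T(z)^*$.
Now expand $\E[Z_n^*Z_n]$ by \eqref{incmoments}, and let $\rho\in NC(2k)$ have the two halves of $[2k]$ as blocks. The coefficient of $V_\sigma$ is $n^{2-|\sigma|}$ if $\sigma\leq\rho$, and $n^{1-|\sigma|}$ otherwise. Hence
$$\E[Z_n^*Z_n]\to V_\rho+V_{1_{2k}}=T_\rho=T(z)^*T(z).$$
The two limits give $\|Z_n-T(z)\|_2\to0$.
\end{proof}

In the rest of this section, $X$ has quantum exchangeable increments and generates $(\M,\varphi)$. All limits in $n$ are taken along $n=m!$.

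The symmetric group $\mathfrak S_n$ acts on $(0,1]$ by permuting the $n$ intervals of length $1/n$ by translations. As groups of transformations, $\mathfrak S_n\subseteq\mathfrak S_{n'}$ when $n$ divides $n'$. So for $g\in\mathfrak S_n$ the families $(X(f))_{f\in\F}$ and $(X(f\circ g^{-1}))_{f\in\F}$ have the same distribution, and $g$ induces a $\varphi$-preserving automorphism of $\M$. Let $\M_n$ be the fixed point algebra of $\mathfrak S_n$ and let $\E_n:\M\to\M_n$ be the average over $\mathfrak S_n$. Put
$$\B=\bigcap_n\M_n .$$
The $\E_n$ induce a decreasing sequence of orthogonal projections on $L^2(\M,\varphi)$. Therefore $\E_n[y]\Rightarrow\E[y]$ for every $y\in\M$, where $\E$ is a $\varphi$-preserving, hence normal, conditional expectation onto $\B$. Since each $\E_n$ is a $*$-preserving contraction for $\|\cdot\|_2$,
\begin{equation}\label{En}
y_n\Rightarrow y\quad\text{implies}\quad\E_n[y_n]\Rightarrow\E[y].
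\end{equation}
For $\pi\in P(k)$ and $\yy=(y_1,\dots,y_{k-1})\in\M_n^{k-1}$, define
$$\St^n_\pi(\yy)=\sum_{\ii\in[n]^k,\ \ker\ii=\pi}\Delta_{n,i_1}y_1\Delta_{n,i_2}\cdots y_{k-1}\Delta_{n,i_k}\ \in\M_n .$$

\begin{lemma}\label{limit}\normalfont
For every $\pi\in P(k)$ there is a multilinear map $\St_\pi:\B^{k-1}\to\B$, normal in each variable, with the following property. If $y_j^n\in\M_n$ and $y_j^n\Rightarrow b_j\in\B$ for each $j$, then $\St^n_\pi(\yy^n)\Rightarrow\St_\pi(\bb)$. Moreover, for $\ff\in\F^k$,
\begin{equation}\label{allpartitions}
\E[X(f_1)b_1\cdots b_{k-1}X(f_k)]=\sum_{\pi\in P(k)}\lambda_\pi(\ff)\St_\pi(\bb).
\end{equation}
\end{lemma}
\begin{proof}
Take $n\geq k$ so large that each $f_j$ is a combination of the $e_{n,i}$. The group $\mathfrak S_n$ fixes the $y_j$ and is transitive on the tuples with a given kernel. Hence
\begin{equation}\label{finite}
\E_n[X(f_1)y_1\cdots y_{k-1}X(f_k)]=\sum_{\pi\in P(k)}\lambda^n_\pi(\ff)\St^n_\pi(\yy),
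\end{equation}
where $\lambda^n_\pi(\ff)$ is the mean of $\prod_jf_j(i_j/n)$ over the tuples with $\ker\ii=\pi$. The mean over the tuples with $\ker\ii\geq\pi$ is $\lambda_\pi(\ff)$, and only a fraction $O(1/n)$ of these have $\ker\ii\neq\pi$. So $\lambda^n_\pi(\ff)\to\lambda_\pi(\ff)$.

For each $\rho\in P(k)$, choose ${\bf r}\in[k]^k$ with kernel $\rho$ and put $\ff^\rho=(e_{k,r_1},\dots,e_{k,r_k})$. By \eqref{lambda}, the matrix $(\lambda_\pi(\ff^\rho))_{\rho,\pi}$ is triangular with nonzero diagonal. Thus for large $n$ the matrix $(\lambda^n_\pi(\ff^\rho))_{\rho,\pi}$ has an inverse $(w^n_{\pi,\rho})$, and $w^n_{\pi,\rho}$ has a limit $w_{\pi,\rho}$. Solving \eqref{finite} gives
$$\St^n_\pi(\yy^n)=\sum_\rho w^n_{\pi,\rho}\,\E_n[X(f^\rho_1)y^n_1\cdots y^n_{k-1}X(f^\rho_k)].$$
By \eqref{En}, this converges in the sense of $\Rightarrow$ to
$$\St_\pi(\bb):=\sum_\rho w_{\pi,\rho}\,\E[X(f^\rho_1)b_1\cdots b_{k-1}X(f^\rho_k)],$$
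which is normal in each $b_j$. Passing to the limit in \eqref{finite} gives \eqref{allpartitions}.
\end{proof}

So far only classical exchangeability has been used. The quantum symmetry enters in the next proposition.

\begin{proposition}\label{crossing}\normalfont
If $\pi\in P(k)$ is crossing, then $\St_\pi(\bb)=0$ for all $\bb\in\B^{k-1}$.
\end{proposition}
\begin{proof}
Write $s_\pi=\St_\pi(1,\dots,1)$ and $s_\pi^n=\St^n_\pi(1,\dots,1)$, and let both be $1$ for the partition of the empty set. By \eqref{lambda} and \eqref{allpartitions},
$$\varphi(\Delta_{n,i_1}\cdots\Delta_{n,i_k})=\sum_{\pi\in P(k)}n^{-|\pi|}\varphi(s_\pi)\delta_\pi(\ii).$$
Take $n\geq\max(k,4)$. Proposition \ref{span} and the linear independence of the $\delta_\pi$ show that $\varphi(s_\pi)=0$ for every crossing $\pi$.

The product $(s^n_\pi)^*s^n_\pi$ is the sum of the $s^n_\sigma$ over those $\sigma\in P(2k)$ which restrict to the mirror image of $\pi$ on the first half and to $\pi$ on the second half. By Lemma \ref{limit}, the same identity holds in the limit. If $\pi$ is crossing, so is each such $\sigma$. Hence $\varphi(s_\pi^*s_\pi)=0$, and $s_\pi=0$ because $\varphi$ is faithful.

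Next let $\rho_1,\dots,\rho_{k-1}$ be arbitrary partitions, possibly empty. Expanding the sums shows that $\St^n_\pi(s^n_{\rho_1},\dots,s^n_{\rho_{k-1}})$ is the sum of the $s^n_\sigma$ over those $\sigma$ which restrict to $\pi,\rho_1,\dots,\rho_{k-1}$ on the respective sets of positions. If $\pi$ is crossing, these $\sigma$ are crossing. Lemma \ref{limit} then gives $\St_\pi(s_{\rho_1},\dots,s_{\rho_{k-1}})=0$.
By \eqref{allpartitions}, the span of the $s_\rho$ contains the expectation of every polynomial in $X$, so it is $\sigma$-weakly dense in $\B$. Since $\St_\pi$ is normal in each variable, it vanishes identically.
\end{proof}

We define the \emph{variation map} of $X$ to be the bimodule map $T^X:\I\to\B$ with $T^X(xb_1\cdots b_{k-1}x)=\St_{1_k}(\bb)$. Thus
\begin{equation}\label{variation}
\sum_{i=1}^nz(\Delta_{n,i})\Rightarrow T^X(z),\qquad z\in\I .
\end{equation}
Given a bimodule map $T$, we call a von Neumann subalgebra $\mathcal C\subseteq\B$ \emph{$T$-stable} if $T(\mathcal C\langle x\rangle_0)\subseteq\mathcal C$.

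\begin{proposition}\label{hard}\normalfont
$X$ is directed by $T=T^X$, and $\B$ has no proper $T$-stable subalgebra.
\end{proposition}
\begin{proof}
For $\pi\in NC(k)$, put $Q^n_\pi=\sum_{\sigma\geq\pi}\St^n_\sigma$ and $Q_\pi=\sum_{\sigma\geq\pi}\St_\sigma$, with $\sigma$ ranging over $P(k)$. In $Q^n_\pi(\bb)$ there is one unrestricted summation index for each block of $\pi$.
Suppose that $\pi\neq1_k$ and that $\{l+1,\dots,l+r\}$ is a block. Summing over its index first replaces the corresponding subword by $\St^n_{1_r}(b_{l+1},\dots,b_{l+r-1})$. This element lies in $\M_n$ and converges to $T(xb_{l+1}\cdots b_{l+r-1}x)$.
By Lemma \ref{limit}, $Q_\pi$ therefore satisfies the recursion which defines $T_\pi$. Since $Q_{1_k}=T_{1_k}$, we get $Q_\pi=T_\pi$.

By Proposition \ref{crossing}, only noncrossing $\sigma$ contribute to $Q_\pi$. Comparison with \eqref{V} gives $V_\sigma=\St_\sigma$, so \eqref{allpartitions} is exactly \eqref{moments}.

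A $T$-stable subalgebra contains every $T_\pi(1,\dots,1)$. By \eqref{moments} it contains the expectation of every polynomial in $X$, and hence equals $\B$.
\end{proof}

\begin{proposition}\label{positivity}\normalfont
The map $T=T^X$ has the following properties.
\begin{itemize}
\item[1.] For $y,z\in\I$, the map $b\mapsto T(ybz)$ is normal, $T(z^*)=T(z)^*$, and $T(z^*bz)\geq0$ when $b\geq0$.
\item[2.] If $\varphi=\tau$ is a trace, then $\tau(T(yz))=\tau(T(zy))$ for $y,z\in\I$.
\item[3.] For $y_1,\dots,y_r,z_1,\dots,z_r\in\I$,
$$\sum_{l,m}T(z_l^*y_l^*y_mz_m)\leq\sum_{l,m}T\bigl(z_l^*\,T(y_l^*y_m)\,z_m\bigr).$$
\end{itemize}
\end{proposition}
\begin{proof}
Statements 1 and 2 follow from Lemma \ref{limit} and \eqref{variation}. For statement 3, put $w_{i,j}=\sum_my_m(\Delta_{n,j})z_m(\Delta_{n,i})$. Then
$$\sum_iw_{i,i}^*w_{i,i}\leq\sum_{i,j}w_{i,j}^*w_{i,j}=\sum_{l,m}\sum_iz_l(\Delta_{n,i})^*\,Y^n_{l,m}\,z_m(\Delta_{n,i}),$$
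where $Y^n_{l,m}=\sum_j(y_l^*y_m)(\Delta_{n,j})$. We have $Y^n_{l,m}\in\M_n$ and $Y^n_{l,m}\Rightarrow T(y_l^*y_m)$. By Lemma \ref{limit}, the two sides converge to the two sides of the stated inequality.
\end{proof}

\section{Characteristics and canonical processes}
In this section $(\B,\tau)$ is a tracial $W^*$-probability space.

Let $\A$ be a von Neumann algebra, possibly zero, with a faithful normal semifinite trace $\Tr$, and let $\iota:\B\to\A$ be a normal unital $*$-homomorphism. We omit $\iota$ from products. The preadjoint of $\iota$ is the positive bimodule map $W:L^1(\A)\to L^1(\B)$ given by
$$\tau(W(a)b)=\Tr(ab),\qquad b\in\B .$$
We regard $L^2(\A)$ as a right $\B$-module. Since $\|yb\|_2^2=\tau(b^*W(y^*y)b)$, a vector $y$ is bounded exactly when $W(y^*y)\in\B$. For bounded vectors $y,y'$ and $a\in\A$,
\begin{equation}\label{ell}
\ell(y)^*a\,\ell(y')=W(y^*ay').
\end{equation}

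\begin{definition}\label{char}\normalfont
\emph{Characteristics} over $(\B,\tau)$ are a triple $\Gamma=(\alpha,\eta,\beta)$, together with $(\A,\Tr,\iota)$ as above, such that:
\begin{itemize}
\item[1.] $\alpha\in\B$ is selfadjoint.
\item[2.] $\eta:\B\to\B$ is normal and completely positive, and $\tau(b\eta(b'))=\tau(\eta(b)b')$.
\item[3.] $\beta\in\A$ is selfadjoint, $\Tr(\beta^2)<\infty$ and $W(\beta^2)\in\B$.
\item[4.] The dimension inequality \eqref{dimension} holds.
\end{itemize}
They determine a bimodule map $T^\Gamma:\I\to\B$ by
$$T^\Gamma(x)=\alpha,\qquad T^\Gamma(xbx)=\eta(b)+W(\beta b\beta),\qquad T^\Gamma(z)=W(z(\beta))\quad(z\in\I_3).$$
These values are bounded by \eqref{ell}. We call $\Gamma$ \emph{minimal} if $\I(\beta)=\{z(\beta):z\in\I\}$ is $\sigma$-weakly dense in $\A$ and $\B$ has no proper $T^\Gamma$-stable subalgebra. An isomorphism of characteristics is a pair of trace-preserving isomorphisms, of the algebras $\B$ and of the algebras $\A$, which respects $\iota,\alpha,\eta$ and $\beta$.
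\end{definition}

\begin{proposition}\label{structure}\normalfont
Let $T:\I\to\B$ be a bimodule map with the three properties in Proposition \ref{positivity}. Then $T=T^\Gamma$ for some characteristics $\Gamma$ such that $\I(\beta)$ is $\sigma$-weakly dense in $\A$.
\end{proposition}
\begin{proof}
{\bf The algebra $\A$.} Let $\Hh$ be the Hilbert space obtained from $\I$ with the form $\langle y,z\rangle=\tau(T(y^*z))$, and let $\hat z$ be the class of $z$. By property 2, $J\hat z=\widehat{z^*}$ is an antiunitary involution. By properties 1 and 3,
$$T(z^*b^*bz)\leq\|b\|^2T(z^*z),\qquad T(z^*x^2z)\leq T(z^*T(x^2)z)\leq\|T(x^2)\|\,T(z^*z).$$
So left multiplication defines a $*$-representation $L$ of $\B\langle x\rangle$ on $\Hh$, which is normal on $\B$. Right multiplication by $y$ is the bounded operator $R(y)=JL(y^*)J$.

Let $e$ be the projection onto the closure $\Hh_1$ of $\{\hat z:z\in\I_2\}$. This subspace is invariant under $J$ and under all $L(y)$ and $R(y)$, so $e$ commutes with them. For $y\in\I$, the operators $L(y)$, $R(y)$ and their adjoints have range in $\Hh_1$. Hence they vanish on $\Hh_1^\perp$, and
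$$\widehat{yz}=L(y)e\hat z=R(z)e\hat y,\qquad y,z\in\I .$$
It follows that $(e\hat y)(e\hat z)=\widehat{yz}$ is a well defined product on $\mathfrak A=\{e\hat z:z\in\I\}$. With the involution $J$, this is a Hilbert algebra whose completion is $\Hh_1$.

Let $(\A,\Tr)$ be its von Neumann algebra, so that $\Hh_1=L^2(\A)$. Put $\iota(b)=L(b)|_{\Hh_1}$ and $\beta=L(x)|_{\Hh_1}$. The nondegenerate $*$-algebra $\I(\beta)=L(\I)|_{\Hh_1}$ is $\sigma$-weakly dense in $\A$ and stable under multiplication by $\iota(b)$. Therefore $\iota(b)\in\A$. The vector $e\hat z$ corresponds to $z(\beta)$. In particular $\Tr(\beta^2)<\infty$, and $\I_2(\beta)$ is dense in $L^2(\A)$.

{\bf The covariance $\eta$.} For $y,z\in\I$ and $b\in\B$,
\begin{equation}\label{difference}
\tau\bigl(T(y^*z)b\bigr)-\tau\bigl(W(y(\beta)^*z(\beta))b\bigr)=\langle(1-e)\hat y,R(b)(1-e)\hat z\rangle .
\end{equation}
The right side vanishes if $z\in\I_2$. So $T(w)=W(w(\beta))$ for $w\in\I_3$.
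Put $\alpha=T(x)$, $\xi=(1-e)\hat x$ and $\eta(b')=T(xb'x)-W(\beta b'\beta)\in L^1(\B)$. Then \eqref{difference} gives
$$\tau(\eta(b')b)=\langle\xi,L(b')R(b)\xi\rangle .$$
For $b'\geq0$ we get $\eta(b')\geq0$, that is, $0\leq W(\beta b'\beta)\leq T(xb'x)$. Thus $W(\beta^2)\in\B$, and $\eta$ is a positive map of $\B$ into itself. It is normal because $L$ is normal on $\B$. It is completely positive because
$$\sum_{l,m}\tau\bigl(b_l^*\,\eta(d_l^*d_m)\,b_m\bigr)=\Bigl\|\sum_mL(d_m)R(b_m)\xi\Bigr\|^2,\qquad b_m,d_m\in\B .$$
Finally, $\tau(b\eta(b'))=\tau(T(bxb'x))-\Tr(b\beta b'\beta)$ is symmetric in $b$ and $b'$ by property 2.

{\bf The dimension inequality.} Apply $\tau$ to property 3, with all $y_m,z_m$ in $\I_2$. Every polynomial to which $T$ is applied then lies in $\I_3$. We obtain
\begin{equation}\label{PP}
\Bigl\|\sum_my_mz_m\Bigr\|_2^2\leq\sum_{l,m}\tau\bigl(W(y_l^*y_m)\,W(z_mz_l^*)\bigr)
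\end{equation}
for all $y_m,z_m\in\I_2(\beta)$. Here $z_m\in\A$ and $W(z_mz_l^*)\in\B$, so both sides are $L^2$-continuous in the $y_m$. Hence \eqref{PP} holds for all $y_m\in L^2(\A)$.

Let $y_1,\dots,y_r$ be the first $r$ vectors of a basis of the right $\B$-module $L^2(\A)$. The matrix $h=(W(y_l^*y_m))_{l,m}=(\ell(y_l)^*\ell(y_m))_{l,m}\in M_r(\B)$ satisfies $0\leq h\leq1$, since $\sum_m\ell(y_m)\ell(y_m)^*\leq1$. So the right side of \eqref{PP} is
$$\sum_{l,m}\Tr(z_l^*h_{l,m}z_m)\leq\sum_m\|z_m\|_2^2 .$$
For a projection $q\in\A$ of finite trace, this gives
$$\Bigl|\sum_m\langle y_m^*q,z_m\rangle\Bigr|=\Bigl|\Bigl\langle q,\sum_my_mz_m\Bigr\rangle\Bigr|\leq\Tr(q)^{1/2}\Bigl(\sum_m\|z_m\|_2^2\Bigr)^{1/2}.$$
Since $\I_2(\beta)$ is dense in $L^2(\A)$, we conclude that
$$\sum_{m\leq r}\langle y_m,qy_m\rangle=\sum_{m\leq r}\|y_m^*q\|_2^2\leq\Tr(q).$$
Letting $r\to\infty$ proves \eqref{dimension}.
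\end{proof}

\begin{lemma}\label{unique}\normalfont
Let $\Gamma$ and $\Gamma'$ be characteristics over $(\B,\tau)$ such that $\I(\beta)$ and $\I(\beta')$ are $\sigma$-weakly dense in $\A$ and $\A'$. If $T^\Gamma=T^{\Gamma'}$, then $\Gamma$ and $\Gamma'$ are isomorphic.
\end{lemma}
\begin{proof}
The element $\beta$ is a norm limit of polynomials in $\beta$ divisible by $\beta^2$. So the $*$-algebra $\I_2(\beta)\subseteq L^2(\A)$ is also $\sigma$-weakly dense in $\A$. By Kaplansky's theorem it contains a net of selfadjoint contractions $h_i\to1$ strongly, and its $L^2$-closure contains $\A h_i$. Since $ah_i\to a$ in $L^2$ for $a\in\A\cap L^2(\A)$, the algebra $\I_2(\beta)$ is dense in $L^2(\A)$. The same holds for $\Gamma'$.

For $y,z\in\I_2$ we have $\Tr(y(\beta)^*z(\beta))=\tau(T^\Gamma(y^*z))$. Thus $z(\beta)\mapsto z(\beta')$ extends to a unitary $L^2(\A)\to L^2(\A')$. It intertwines the left actions of $\B\langle x\rangle$, so it implements an isomorphism $\Theta:\A\to\A'$ with $\Theta\iota=\iota'$ and $\Theta(\beta)=\beta'$.

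For $a\geq0$ we have $\Tr(h_iah_i)=\langle h_i,ah_i\rangle=\Tr'(\Theta(h_iah_i))$. The left side equals $\Tr(a^{1/2}h_i^2a^{1/2})$. It is at most $\Tr(a)$, and tends to $\Tr(a)$ by lower semicontinuity. Likewise the right side tends to $\Tr'(\Theta(a))$. So $\Theta$ preserves the trace, and $W=W'\Theta$. Now $T^\Gamma=T^{\Gamma'}$ gives $\alpha=\alpha'$ and $\eta=\eta'$.
\end{proof}

We now turn to the construction of processes. We first compute the cumulants of finitely many jumps.

\begin{lemma}\label{jumps}\normalfont
Let $\N,p,\B,\D,U$ be as in Theorem \ref{B}, and let $a_1,\dots,a_r\in\N p$ and $\varepsilon_j=\pm1$. In $p\widetilde\N p$, with the expectation $E_\N$ onto $\B$, the process $Y(f)=\sum_j\varepsilon_ja_j^*f^\circ(U)a_j$ is directed by the map $T$ with $T(x)=0$ and, for $k\geq2$,
$$T(xb_1\cdots b_{k-1}x)=\sum_{j_1,\dots,j_k}\varepsilon_{j_1}\cdots\varepsilon_{j_k}\,a_{j_1}^*E_\D(a_{j_1}b_1a_{j_2}^*)\cdots E_\D(a_{j_{k-1}}b_{k-1}a_{j_k}^*)\,a_{j_k}.$$
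\end{lemma}
\begin{proof}
For elements of $p\widetilde\N p$, the $\B$-valued and the $\N$-valued cumulants obey the same recursion, so they coincide. Put $g_l=f_l^\circ(U)$ and $n_l=a_{j_l}b_la_{j_{l+1}}^*$. The cumulant of $Y(f_1)b_1,\dots,Y(f_k)$ is the sum over $j_1,\dots,j_k$ of
$$\varepsilon_{j_1}\cdots\varepsilon_{j_k}\,a_{j_1}^*\,\kappa_k^{E_\N}(g_1n_1,\dots,g_{k-1}n_{k-1},g_k)\,a_{j_k}.$$
The $g_l$ commute with $\D$, and their $\D$-valued moments are scalars. So by \eqref{NSS} the middle factor is $\kappa_k(f_1^\circ,\dots,f_k^\circ)E_\D(n_1)\cdots E_\D(n_{k-1})$. The scalar in front is $0$ for $k=1$ and $\kappa_k(\ff)$ for $k\geq2$.
\end{proof}

\begin{proposition}\label{existence}\normalfont
For all characteristics $\Gamma$ there is a tracial process of the form \eqref{canonical} which is directed by $T^\Gamma$.
\end{proposition}
\begin{proof}
{\bf The inclusion $\D\subseteq\N$.} Let $\K=L^2(\B)\oplus L^2(\A)$, let $\N_1$ be the commutant of the right action of $\B$ on $\K$, and let $p$ be the projection onto $L^2(\B)$. Then $p\N_1p=\B$, and $\Tr_\K$ restricts to $\tau$ there.
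Let $\psi_1:\A\to(1-p)\N_1(1-p)$ be the left action on $L^2(\A)$. A positive operator is a norm convergent sum of positive multiples of projections, so \eqref{dimension} gives $\Tr_\K\circ\psi_1\leq\Tr$. Hence $\Tr_\K\circ\psi_1=\Tr(c\,\cdot)$ for a central $c\in\A$ with $0\leq c\leq1$. Let $w$ be the support of $1-c$, and put
$$\N=\N_1\oplus w\A,\qquad\Tr_\N=\Tr_\K\oplus\Tr((1-c)\,\cdot),\qquad\psi(a)=\psi_1(a)\oplus wa .$$
The trace $\Tr_\N$ is faithful, normal and semifinite, and $p\N p=\B$. The embedding $\psi$ preserves the trace, and $\psi(1)=1_\N-p$. We take $\D=\C p\oplus\psi(\A)$.

For bounded vectors $y,y'\in\A\cap L^2(\A)$, we regard $\ell(y),\ell(y')$ as elements of $(1-p)\N_1p$. For $a\in\A$, formula \eqref{ell} gives
$$\Tr_\N\bigl(\psi(a)\ell(y)\ell(y')^*\bigr)=\tau\bigl(W(y'^*ay)\bigr)=\Tr(ayy'^*)=\Tr_\N\bigl(\psi(a)\psi(yy'^*)\bigr).$$
Therefore
\begin{equation}\label{ED}
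E_\D\bigl(\ell(y)\ell(y')^*\bigr)=\psi(yy'^*).
\end{equation}

{\bf Finitely many jumps.} Let $y_1,\dots,y_r\in\A\cap L^2(\A)$ be selfadjoint bounded vectors, and put $a_j=\ell(y_j)$ and $\beta'=\sum_j\varepsilon_jy_j^2$. We have $a_jb=\ell(y_jb)$, so $E_\D(a_jba_l^*)=\psi(y_jby_l)$ by \eqref{ED}. Together with \eqref{ell}, this turns the formula of Lemma \ref{jumps} into
\begin{equation}\label{Tjump}
T(xb_1\cdots b_{k-1}x)=W(\beta'b_1\beta'\cdots b_{k-1}\beta'),\qquad k\geq2 .
\end{equation}

{\bf The series.} Split $\mathbb R\setminus\{0\}$ into intervals $I_1,I_2,\dots$, each at positive distance from $0$. Let $\varepsilon_j$ be the sign of $I_j$, and put $y_j=|\beta|^{1/2}1_{I_j}(\beta)$. Then $y_j^2$ is at most a multiple of $\beta^2$, so $y_j$ is a bounded vector. Put
$$a_j=\ell(y_j),\qquad\beta_r=\sum_{j\leq r}\varepsilon_jy_j^2,\qquad Y^r(f)=\sum_{j\leq r}\varepsilon_ja_j^*f^\circ(U)a_j .$$
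We have $\beta_r^2\leq\beta^2$ and $\|\beta_r-\beta\|_2\to0$. Let $\gamma=\max(\|\beta\|,\|W(\beta^2)\|^{1/2})$. By \eqref{ell},
$$\|W(\beta_rb_1\cdots b_{k-1}\beta_r)\|\leq\gamma^k\prod_j\|b_j\|.$$
Let $f$ be real. Since $|NC(k)|\leq4^k$, formulas \eqref{moments} and \eqref{Tjump} give $|\tau(Y^r(f)^k)|\leq(64\gamma\|f\|_\infty)^k$. The trace is faithful, so $\|Y^r(f)\|\leq64\gamma\|f\|_\infty$. Applying \eqref{Tjump} to the terms with $r<j\leq r'$ gives
$$\|Y^{r'}(f)-Y^r(f)\|_2^2=\kappa_2(f,f)\,\|\beta_{r'}-\beta_r\|_2^2 .$$
Hence $Y^r(f)\Rightarrow Y(f)$ for some process $Y$ in $p\widetilde\N p$.
Cumulants are built from products and expectations, so they are continuous for this convergence. Also $W(\beta_rb_1\cdots b_{k-1}\beta_r)\to W(\beta b_1\cdots b_{k-1}\beta)$ in $L^1(\B)$. Thus $Y$ is directed by the map which vanishes on $x$ and is given by \eqref{Tjump} with $\beta'=\beta$.

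{\bf The sum.} Let $S$ be a $\B$-valued free Brownian motion with covariance $\eta$. In the free product over $\B$ of its algebra with $p\widetilde\N p$, put
$$X(f)=\lambda(f)\alpha+S(f^\circ)+Y(f).$$
This is \eqref{canonical}. The cumulants of the three summands add. Since $\kappa_1(f)=\lambda(f)$ and $\kappa_2(f,g)=\lambda(f^\circ g^\circ)$, the process $X$ is directed by $T^\Gamma$.
\end{proof}

\begin{example}\normalfont
Let $\D\subseteq\B$ be any inclusion of tracial algebras, let $a\in\B$, and let $X_t=a^*1_{\{U\leq t\}}a$ in $\B*_\D(\D\bar\otimes L^\infty[0,1])$.
Take for $\A$ the basic construction $\langle\B,e_\D\rangle$ with its canonical trace, so that $W(be_\D b')=bb'$. By Lemma \ref{jumps}, $X$ is directed by $T^\Gamma$ for $\Gamma=(a^*a,0,a^*e_\D a)$.
For a projection $d\in\D$, the module $de_\D L^2(\A)\cong dL^2(\B)$ has dimension $\tau(d)=\Tr(de_\D)$. As $e_\D$ has full central support, \eqref{dimension} holds with equality. In this example the jump is given by a Jones projection.
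\end{example}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{easy} shows that 2 implies 1. Proposition \ref{hard} shows that 1 implies 2, with $\B$ the invariant algebra and $T=T^X$ given by \eqref{variation}.
\end{proof}

Let $X$ be a tracial process with quantum exchangeable increments, and let $\B^X$ be its invariant algebra. By Propositions \ref{hard}, \ref{positivity} and \ref{structure}, there are minimal characteristics $\Gamma(X)$ over $\B^X$ with $T^{\Gamma(X)}=T^X$. We call them the characteristics of $X$. The pair $(\B^X,T^X)$ is defined inside the $W^*$-probability space generated by $X$. So, by Lemma \ref{unique}, the isomorphism class of $\Gamma(X)$ depends only on the distribution of $X$.

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $X$ has quantum exchangeable increments. Proposition \ref{existence} gives a process of the form \eqref{canonical} directed by $T^{\Gamma(X)}=T^X$. By \eqref{moments}, it has the same distribution as $X$.

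Conversely, consider a process \eqref{canonical} and truncate the series after $r$ terms. By Lemma \ref{jumps} and the additivity of cumulants, the truncated process is directed by a bimodule map. By Proposition \ref{easy}, it has quantum exchangeable increments. Its moments converge as $r\to\infty$, and the invariance relations pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{moments}, the isomorphism class of $\Gamma(X)$ determines the distribution of $X$. It remains to see that every minimal $\Gamma$, over an algebra $\B$, is isomorphic to some $\Gamma(X)$.

Let $X$ be the process of Proposition \ref{existence}. It has quantum exchangeable increments by Proposition \ref{easy}. Both $\B$ and $\B^X$ are subalgebras of the ambient tracial algebra; put $\mathcal C=\B\cap\B^X$.
For $z\in\mathcal C\langle x\rangle_0$, the sums $\sum_iz(\Delta_{n,i})$ converge to $T^\Gamma(z)\in\B$ by Proposition \ref{easy}, and to $T^X(z)\in\B^X$ by \eqref{variation}. So $T^\Gamma(z)=T^X(z)\in\mathcal C$.
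Thus $\mathcal C$ is stable under both maps, and minimality gives $\B=\mathcal C=\B^X$. Consequently $T^\Gamma=T^X$, and Lemma \ref{unique} shows that $\Gamma$ is isomorphic to $\Gamma(X)$.
\end{proof}

\begin{remark}\normalfont
By \eqref{moments}, for rational $s<t$ and $h=t-s$,
$$\|X_t-X_s\|_2^2=h^2\tau(\alpha^2)+h(1-h)\,\tau(T^X(x^2)).$$
The moment estimate in the proof of Proposition \ref{existence}, applied to $T^X$, shows that $\sup_t\|X_t\|<\infty$. So a tracial process with quantum exchangeable increments extends to a strongly continuous process on all of $[0,1]$.
\end{remark}

In the following applications, $X$ is a tracial process with quantum exchangeable increments, and $(\alpha,\eta,\beta)$ are its characteristics. We call $X$ \emph{ergodic} if $\B^X=\C$.

\begin{corollary}\normalfont
The distributions of ergodic processes are in bijection with the triples $(\alpha,\sigma,\nu)$, where $\alpha\in\mathbb R$, $\sigma\geq0$, and $\nu=\sum_jm_j\delta_{\beta_j}$ is a finite or countable sum, possibly empty, over distinct nonzero reals $\beta_j$, with
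$$m_j\in[1,\infty),\qquad\sum_jm_j\beta_j^2<\infty .$$
The free cumulants of $X(f_1),\dots,X(f_k)$ are $t_k\,\kappa_k(f_1,\dots,f_k)$, where $t_1=\alpha$, $t_2=\sigma^2+\int s^2d\nu$, and $t_k=\int s^kd\nu$ for $k\geq3$.
\end{corollary}
\begin{proof}
For minimal characteristics over $\C$, the map $\eta$ is a number $\sigma^2$, and $\A=L^\infty(\mathbb R\setminus\{0\},\nu)$ with $\beta(s)=s$. Here $\nu$ has bounded support and $\int s^2d\nu<\infty$.
The inequality \eqref{dimension} reads $\dim L^2(F,\nu)\leq\nu(F)$ for Borel sets $F$. Taking $F=\{|s|>\epsilon\}$ shows that $\nu$ is purely atomic. Taking a single atom shows that its mass is at least $1$. Conversely, every $\nu$ as in the statement has bounded support and satisfies the inequality. Now apply Theorem \ref{C}.
\end{proof}

The next result is the free form of the representation of exchangeable random measures on $[0,1]$. A single coefficient replaces the whole series.

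\begin{corollary}\normalfont
$X$ is increasing if and only if it is distributed as
$$\alpha_0t+a^*1_{\{U\leq t\}}a$$
for some $\N,p,\D,U$ as in Theorem \ref{B}, some $a\in\N p$ and some positive $\alpha_0\in p\N p$.
\end{corollary}
\begin{proof}
Such a process is clearly increasing. Conversely, let $X$ be increasing and fix $\gamma>\|X_1\|$. Then $0\leq\Delta_{n,i}\leq\gamma$. By \eqref{variation}, $0\leq T^X(z^*xz)\leq\gamma\,T^X(z^*z)$ for $z\in\I$, and hence $0\leq\beta\leq\gamma$.

The polynomial $g_m(s)=s\bigl(1-(1-s/\gamma)^m\bigr)$ has lowest term $ms^2/\gamma$. On $[0,\gamma]$ it is nonnegative and increases to $s$ as $m\to\infty$. Since $\sum_ig_m(\Delta_{n,i})\leq X_1=\alpha$, we obtain
$$\frac m\gamma\,\eta(1)+W(g_m(\beta))=T^X(g_m(x))\leq\alpha .$$
Letting $m\to\infty$ gives $\eta=0$, $\Tr(\beta)<\infty$ and $W(\beta)\leq\alpha$.
So $\beta^{1/2}$ is a bounded vector. In the proof of Proposition \ref{existence}, take the single coefficient $a=\ell(\beta^{1/2})$. By \eqref{Tjump}, the process $\lambda(f)\alpha+a^*f^\circ(U)a$ is directed by $T^X$. It has the stated form with $\alpha_0=\alpha-a^*a=\alpha-W(\beta)\geq0$.
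\end{proof}

Finally, one more symmetry removes all the jumps. We use the following observation of Liu \cite[Section 3]{Liu}: if an orthogonal matrix $u$ is not cubic, then $\sum_ju_{j,i}^4\neq1$ for some $i$. Indeed, otherwise $u_{j,i}^4\leq u_{j,i}^2$ and $\sum_ju_{j,i}^2=1$ force all $u_{j,i}^2$ to be projections. These sum to $1$ along rows and columns, so $u$ is cubic.

\begin{corollary}\normalfont
The following are equivalent.
\begin{itemize}
\item[1.] $\beta=0$, so that $X$ is distributed as $\alpha t+S_t-tS_1$.
\item[2.] $\|X_t\|\to0$ as $t\to0$.
\item[3.] For all $k\leq n$, the tuple $(\Delta_{n,1},\dots,\Delta_{n,k})$ is invariant under every bistochastic $k\times k$ matrix.
\item[4.] For some $k$ and some orthogonal $k\times k$ matrix $u$ which is not cubic, $(\Delta_{n,1},\dots,\Delta_{n,k})$ is $u$-invariant for infinitely many $n$.
\end{itemize}
\end{corollary}
\begin{proof}
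Assume 1. Then $X_t-\alpha t$ is $\B$-valued semicircular with covariance $t(1-t)\eta$. Its norm is at most $2\sqrt t\,\|\eta(1)\|^{1/2}$, which gives 2. Moreover, in \eqref{moments} the terms $T_\pi$, and hence the terms $V_\sigma$, vanish unless all blocks have at most two elements. So \eqref{incmoments} and Proposition \ref{span} give 3.

Assume 2. All $\Delta_{n,i}$ have the norm of $X_{1/n}$, and $\sum_i\tau(\Delta_{n,i}^2)$ converges. Therefore
$$\Tr(\beta^4)=\lim_n\sum_i\tau(\Delta_{n,i}^4)\leq\lim_n\|X_{1/n}\|^2\sum_i\tau(\Delta_{n,i}^2)=0,$$
which gives 1.

Statement 3 implies 4, because the scalar $3\times3$ matrix with entries $\frac23-\delta_{i,j}$ is bistochastic and not cubic.

Assume 4, and choose $i$ with $\sum_ju_{j,i}^4\neq1$. By \eqref{incmoments}, for $\jj\in[k]^4$,
$$n\,\tau(\Delta_{n,j_1}\Delta_{n,j_2}\Delta_{n,j_3}\Delta_{n,j_4})\to\Tr(\beta^4)\,\delta_{1_4}(\jj).$$
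So the function $\Tr(\beta^4)\delta_{1_4}$ is $u$-invariant. Evaluating the invariance relation at $(i,i,i,i)$ gives $\Tr(\beta^4)\bigl(\sum_ju_{j,i}^4-1\bigr)=0$. Hence $\beta=0$.
\end{proof}

\end{document}
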